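\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\textsc{NP}}
\newcommand{\PSPACE}{\textsc{PSPACE}}
\newcommand{\VPE}{\textsc{VPE}}

\title{\textbf{Searching Polygons with Two Pursuers\\ Is PSPACE-Complete}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Visibility-Based Pursuit-Evasion}, $k$ pursuers with omnidirectional vision move in a polygon, possibly with holes, and must eventually see an arbitrarily fast evader. The problem is polynomial for one pursuer, and since 1997 it has been known to be \NP-hard when $k$ is part of the input. Its exact complexity has remained open, as has its complexity for each fixed $k\geq 2$.

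We settle both questions. First we show that the problem is decidable in polynomial space, even when $k$ is part of the input. Then we prove that it is \PSPACE-hard for every fixed $k\geq 2$, already with polynomially bounded numerical data. As a consequence, approximating the minimum number of pursuers within a factor smaller than $3/2$ is \PSPACE-hard. We also exhibit $n$-vertex polygons that two pursuers can search, but only by traveling $2^{\Omega(\sqrt n)}$ times the diameter.
\end{abstract}

\section{Introduction}
\subsubsection*{Previous work}
The problem of searching a polygon with a mobile observer was introduced by Suzuki and Yamashita~\cite{sy}. Guibas, Latombe, LaValle, Lin and Motwani~\cite{gl} studied it for teams of pursuers and for polygons with holes, under the name of \textsc{Visibility-Based Pursuit-Evasion} (\VPE). Each pursuer sees in all directions and to any distance, unless a wall is in the way. The evader moves continuously, as fast as he likes, and nothing is known about his position until he is seen. The question is whether the pursuers can move so that he is seen whatever he does.

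The case of one pursuer is well understood. A polygon with a hole is never searchable, and simple polygons are handled in quadratic time by the characterization of Park, Lee and Chwa~\cite{plc}. A polynomial algorithm also exists for two pursuers in a simple polygon, if each of them sees along a single ray~\cite{ssl}.

Much less is known about the general problem. It is shown in~\cite{gl} that minimizing the number of pursuers is \NP-hard, by simulating graph searching with bent corridors. That reduction needs an unbounded number of pursuers. Stiffler and O'Kane~\cite{so} gave a complete algorithm based on cylindrical algebraic decomposition, whose running time is doubly exponential in the number of pursuers; see~\cite{otso} for subsequent work. To our knowledge, no hardness result was available for any fixed number of pursuers, and it was not known whether \VPE\ is in \NP.

Some other search problems are known to be \PSPACE-hard. Viglietta~\cite{vig} proved this for the problem of clearing a prescribed part of a polyhedron with stationary searchlights, and later did the same for polygons~\cite{vig2}. In his reduction, the searchlights represent the edges of an \emph{asynchronous} version of the constraint logic machines of Hearn and Demaine~\cite{hd}, and every violation of a constraint is punished by recontamination. On graphs, the Hunters and Rabbit game was recently proved \PSPACE-complete~\cite{bm}.

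\subsubsection*{Our contribution}
We prove that \VPE\ is \PSPACE-complete for every fixed number $k\geq2$ of pursuers, and also when $k$ is part of the input.

The plan of the reduction comes from~\cite{vig}: recontamination forces every successful search to contain a legal run of an asynchronous constraint logic machine. Three obstacles have to be overcome. Pursuers, unlike searchlights, may leave their posts. The whole polygon must be cleared, so there can be no permanent source of contamination. Above all, there are too few pursuers to represent the edges of the machine. We therefore store the state of the machine in the contamination itself, and use the pursuers only to select the next instruction.

Section~\ref{model} defines the model, and Section~\ref{basic} collects some tools for moving the evader. Section~\ref{upper} gives the polynomial space algorithm. Section~\ref{complexity} contains the reduction and its consequences, and Section~\ref{conclusions} lists some open problems.

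\section{Model definition}\label{model}
\subsubsection*{Polygons}
A \emph{polygon} $\E$ is a compact connected region of the plane, bounded by finitely many disjoint simple closed polygonal chains. Its $n$ vertices have rational coordinates. A point $a$ \emph{sees} a point $b$ if the segment $ab$ is contained in $\E$, and it sees a set if it sees at least one of its points.

\subsubsection*{Pursuit and evasion}
\begin{definition}[Schedule]
A \emph{schedule} for $k$ pursuers is a continuous function $\gamma\colon[0,T]\to\E^k$. Its \emph{length} is the total distance traveled by the pursuers. A point of $\E$ is \emph{lit} at time $t$ if some pursuer sees it at that time, and \emph{dark} otherwise. A set is lit (resp.\ dark) if all its points are.
\end{definition}

\begin{definition}[Escape]
An \emph{escape} on $[t_1,t_2]$ is a continuous function $e\colon[t_1,t_2]\to\E$ such that $e(t)$ is dark at every time $t$. A point is \emph{contaminated} at time $t$ if some escape on $[0,t]$ ends there, and \emph{clear} otherwise.
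\end{definition}

\begin{definition}[\VPE]
A \emph{search schedule} is a schedule with no escape on $[0,T]$. \emph{\VPE} is the problem of deciding, given $\E$ and $k$, whether $k$ pursuers have a search schedule in $\E$. When $k$ is fixed, the problem is called $k$-\emph{\VPE}.
\end{definition}

\section{Basic results}\label{basic}
\subsubsection*{Subdividing time}
Schedules are only assumed to be continuous, so we discretize them by compactness.

\begin{lemma}\label{time}
Let $I$ be a compact interval.
\begin{enumerate}
\item[(a)] Given a neighborhood $N_t$ of each $t\in I$, we can cut $I$ into finitely many intervals $[t,t']$, each contained in $N_t$ or in $N_{t'}$.
\item[(b)] Finitely many disjoint closed subsets of $I$ can be covered by finitely many disjoint closed intervals, called \emph{blocks}, so that each block meets only one of the sets and has both endpoints in it, and consecutive blocks meet different sets.
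\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is Cousin's lemma, with each interval split at its tag. For (b), call two points of the same set equivalent if no point of another set lies between them. The classes are closed, and they are finitely many because the sets are at positive distance from each other. Their convex hulls are the blocks.
\end{proof}

\subsubsection*{Moving the evader}
Visibility is a closed relation, so the pairs $(t,e)$ with $e$ dark at time $t$ form an open subset of $[0,T]\times\E$. A compact set that is dark at some time is therefore dark at all nearby times. It follows that, when building an escape, we may let the evader \emph{run} along a dark path instantaneously, at finitely many moments. Each run can be spread over a short time interval by a reparametrization.

The next lemma is the usual bramble argument of graph searching~\cite{st}.

\begin{lemma}\label{hop}
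Consider a finite family of compact, path-connected and pairwise intersecting subsets of $\E$. Suppose that at every time in $[t_1,t_2]$, where $t_1<t_2$, some member is dark. Then there is an escape from any point of a member that is dark at $t_1$ to any point of a member that is dark at $t_2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{time}(a), we can cut $[t_1,t_2]$ into intervals on each of which one member stays dark. The evader waits in it, and at the end of the interval he runs to the next member through a common point.
\end{proof}

\section{Deciding searchability}\label{upper}
Like the algorithms in~\cite{gl,so}, ours decomposes $\E^k$ into cells and keeps track of the contaminated regions. We choose the cells so that arbitrary continuous schedules can be handled, and so that each state has a short name. We may assume $k\leq n$, since the vertices together see all of $\E$.

\subsubsection*{Pieces and cells}
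Triangulate $\E$. Write the complement of $\E$ in a large open box as a union of $O(n)$ open convex polygons $O_j$: triangulate it, and take the open triangles together with a thin open rhombus around each diagonal. For a configuration $c=(c_1,\dots,c_k)\in\E^k$, let $W_{i,j}(c)$ be the set of points $e$ of the plane such that the segment $c_ie$ meets $O_j$. This set is convex, and the condition $e\in W_{i,j}(c)$ is open in the pair $(c,e)$.

A \emph{piece} is a tuple $(\Delta,j_1,\dots,j_k)$, where $\Delta$ is a closed triangle of $\E$. At $c$, it represents the convex set $\Delta\cap W_{1,j_1}(c)\cap\dots\cap W_{k,j_k}(c)$. The union of these sets is the set of dark points. Let $\Gamma(c)$ be the intersection graph of the pieces that are non-empty at $c$.

The \emph{type} of $c$ records which triples of triangles and sets $W_{i,j}(c)$ have a common point, with repetitions allowed. It has polynomial size, and by Helly's theorem it determines $\Gamma(c)$. The configurations of a given type form a semialgebraic set, whose connected components we call \emph{cells}. Two cells are \emph{adjacent} if one meets the closure of the other; in particular, a cell is adjacent to itself.

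A \emph{walk} is a finite sequence of consecutively adjacent cells. A \emph{trail} along a walk selects one connected component of the graph of each cell, so that consecutive components share a piece.

\begin{lemma}\label{walk}
A search schedule exists if and only if some walk has no trail.
\end{lemma}
\begin{proof}
Suppose that a walk has no trail. Consider two consecutive cells, named $A$ and $B$ so that $A$ meets the closure of $B$. By openness, $\Gamma(A)$ is a subgraph of $\Gamma(B)$. By the curve selection lemma, any point of $A$ is joined to any point of $B$ by a path in $A\cup B$. Concatenating such paths gives a schedule.

During the step between $A$ and $B$, an evader stays in one component of $\Gamma(B)$. Indeed, let him be at a point $e$ of the piece $(\Delta,j_1,\dots,j_k)$ at time $t$. At any nearby time he is in a piece $(\Delta',j_1,\dots,j_k)$ with $e\in\Delta'$, and these two pieces intersect at time $t$. An escape would thus produce a trail, so we have a search schedule.

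Conversely, let $\gamma$ be a search schedule. For each time $t$, choose a witness point in every piece that is non-empty at $\gamma(t)$. There is a neighborhood $N_t$ in which all these witnesses stay in their pieces, and in which $\gamma$ visits only cells whose closure contains $\gamma(t)$. The cells visited at the cut points given by Lemma~\ref{time}(a) form a walk. If it had a trail, the evader could spend each interval at the witness of a shared piece, and run within the selected component at each cut point. This would be an escape.
\end{proof}

\subsubsection*{Polynomial space}
We use two results of real algebraic geometry. Quantifier elimination and decision with a bounded number of alternations take parallel time polynomial in the number of variables and in the logarithms of the formula size and of the degrees~\cite{ren}. Quantifier-free descriptions of the connected components of a semialgebraic set can be computed within the same parallel time bound~\cite{hrs}. Recall also that each output bit of a computation in polynomial parallel time can be found in polynomial space~\cite{bor}.

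\begin{theorem}\label{member}
\VPE\ is in \PSPACE.
\end{theorem}
\begin{proof}
The configurations of a given type are defined by an $\exists\forall$ formula of polynomial size. By the above results, we can name a cell by its type and its index in the list of components, and we can test adjacency in polynomial space. (For fixed $k$, cylindrical decomposition already computes all cells and adjacencies in polynomial time~\cite{ss}.)

The graph $\Gamma(c)$ may be exponentially large, but its vertices have short names and its edges can be read off the type. Hence connectivity in it is decidable in polynomial space. It also has only polynomially many components. Indeed, as in the proof of Lemma~\ref{walk}, a dark path stays in one component. Moreover, the dark points form a union of faces in the arrangement of the $O(kn)$ lines that contain an edge of $\E$ or join a pursuer to a vertex.

We now guess a walk one cell at a time. We store the current cell, and one piece from each component in which some trail ends. We accept when there is no such component. By Lemma~\ref{walk} and Savitch's theorem, the claim follows.
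\end{proof}

\section{Complexity of searchability}\label{complexity}
We first translate constraint logic into a game played on registers that are either clean or dirty. Then we realize this game in a polygon.

\subsection{From constraint logic to registers}
\subsubsection*{Flip systems}
A \emph{flip system} consists of Boolean variables, an initial assignment $\sigma_0$, a target literal $\ell^*$ that is false in $\sigma_0$, and a list of \emph{moves}. We identify an assignment with its set of true literals. A move is a pair $(\ell,K)$, where $\ell$ is a literal and $K$ is a set of literals of other variables. It may be applied when all of $K$ is true, and it makes $\ell$ true. The system is \emph{solvable} if some sequence of moves makes $\ell^*$ true. We may assume that some move has the form $(\ell^*,K)$.

Solvability is \PSPACE-hard, because it includes the following problem of~\cite{hd}. An AND/OR constraint graph is a cubic graph with edge weights in $\{1,2\}$, such that the weights at each vertex are $1,1,2$ or $2,2,2$. An orientation is legal if every vertex has incoming weight at least $2$. Given a legal orientation and an edge, it is \PSPACE-complete to decide whether that edge can be reversed by reversing one edge at a time through legal orientations. To obtain a flip system, use one variable per edge. For each orientation $\ell$ of an edge, list as $K$ every orientation of the at most four neighboring edges that, together with $\ell$, satisfies both endpoints.

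\subsubsection*{Register games}
\begin{definition}[Register game]
A \emph{register game} has a non-empty set of \emph{pay registers} and a disjoint set of \emph{check registers}, among which is a \emph{goal} $z$. Each register $u$ has one or more \emph{rules} $(u,S)$, where $S$ is a non-empty set of \emph{operands}, which are registers other than $u$ and $z$. A rule has the same \emph{kind}, pay or check, as its register. Initially all registers are dirty.
\begin{itemize}
\item A pay rule $(u,S)$ may always be applied. It makes all of $S$ dirty and $u$ clean.
\item A check rule $(u,S)$ may be applied only if all of $S$ is clean. It makes $u$ clean.
\end{itemize}
A \emph{play} is a sequence of permitted applications of rules. It is \emph{winning} if it leaves $z$ clean.
\end{definition}

\subsubsection*{Asynchrony}
Given a flip system, we create a check register $\ell$ and a pay register $w_\ell$ for each literal $\ell$. We add a pay register $s$ and the goal $z$. Writing $\bar\ell$ for the negation of $\ell$, the rules are:
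\begin{enumerate}
\item[(R1)] $(s,S)$, where $S$ consists of all the registers $\ell$ and $w_\ell$;
\item[(R2)] $(w_\ell,\{\bar\ell,w_{\bar\ell}\})$ if $\ell\in\sigma_0$, and $(w_\ell,\{\bar\ell,w_{\bar\ell},s\})$ if $\ell\notin\sigma_0$;
\item[(R3)] $(\ell,\{s,w_\ell\})$ for each $\ell\in\sigma_0$;
\item[(R4)] $(\ell,K\cup\{w_\ell\})$ for each move $(\ell,K)$;
\item[(R5)] $(u,\{\ell^*\})$ for each check register $u\neq\ell^*$.
\end{enumerate}
A flip begins with (R2), which gives up the old literal, and ends with (R4), which acquires the new one. In between, the variable has no usable value, and many variables may be in this state at once. This is the reversal phase of the asynchronous machines in~\cite{vig}, and, as in that paper, such runs can be serialized.

\begin{proposition}\label{game}
If the flip system is solvable, then some play leaves all check registers clean. If there is a winning play of length $m$, then the flip system is solvable in at most $m$ moves.
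\end{proposition}
\begin{proof}
For the first claim, apply (R1), and then (R2) and (R3) for each $\ell\in\sigma_0$. Simulate each move by (R2) and (R4), so that after each move all true literals are clean. When $\ell^*$ is clean, apply all the rules (R5).

In a winning play, $\ell^*$ is clean at some moment. Stop the play at the first such moment, so that (R5) is never used. We maintain an assignment $\sigma$, reachable from $\sigma_0$ in no more moves than the number of rules applied so far, such that:
\begin{enumerate}
\item[(i)] every clean literal belongs to $\sigma$;
\item[(ii)] if $w_\ell$ is clean, then $\bar\ell$ and $w_{\bar\ell}$ are dirty;
\item[(iii)] if $s$ is clean, then $\sigma=\sigma_0$ and $w_\ell$ is dirty for every $\ell\notin\sigma_0$.
\end{enumerate}
At the start and after (R1), take $\sigma=\sigma_0$. Rule (R2) preserves the three conditions with the same $\sigma$.

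When (R3) or (R4) cleans $\ell$, the register $w_\ell$ is clean. So $\bar\ell$ and $w_{\bar\ell}$ are dirty, and (ii) is preserved. For (R3), condition (iii) gives $\ell\in\sigma$, and we keep $\sigma$. For (R4), condition (i) gives $K\subseteq\sigma$, and we apply the move to $\sigma$. This preserves (i) because $\bar\ell$ is dirty. It preserves (iii) because, if $s$ is clean, then $\ell\in\sigma_0$ and $\sigma$ does not change. At the end, $\ell^*\in\sigma$ by (i).
\end{proof}

\subsection{\PSPACE-hardness of searchability}
Fix a register game and an integer $k\geq2$. Let $N$ be the number of rules plus a sufficiently large absolute constant, and put
\[
\eps=N^{-2},\qquad \mu=\eps^3/8,\qquad \eta=\eps^7 .
\]
Asymptotic notation refers to $N\to\infty$ and hides only absolute constants. Note that $N\eps=o(1)$. \emph{Thickening} a set by $\rho$ means taking its Minkowski sum with $[-\rho,\rho]^2$.

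\subsubsection*{Building blocks}
The game is carried out by the \emph{machine} of Figure~\ref{fig}. Each register is a bent pocket, which two pursuers can see completely only from specific positions on two rails. From those positions, small holes cast shadows on the pockets of the operands. In the intended search, the shadows of a pay rule are contaminated, and they contaminate the operands. Those of a check rule are clear, and they stay clear only if the operands are.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.4]
\clip (-15,-1.6) rectangle (17,11.8);
\filldraw[fill=gray!15] (-8,0)--(8,0)--(4,1)--(4,8)--(-4,8)--(-4,1)--cycle;
\draw[very thick] (-50,0)--(8,0) (-38,10)--(50,10);
\draw[thick] (37,10)--(4,2.667) (-37,10)--(-4,2.667) (-37,10)--(-4,7.585)
 (0,10)--(2.667,8) (0,10)--(1.6,8);
\draw[dashed] (4,2.667)--(1,2) (-4,2.667)--(-1,2) (-4,7.585)--(4,7)
 (2.667,8)--(4,7) (1.6,8)--(4,5);
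\draw (4,7)--(10,10) (4,5)--(14,10);
\fill (-1,2) circle (0.16) node[below] {$D$};
\fill (1,2) circle (0.16) node[below] {$C$};
\fill (4,7) circle (0.16);
\fill (4,5) circle (0.16);
\node at (5,6.5) {$M$};
\node at (4.9,4.4) {$Z$};
\node[above] at (0,10) {$q_0$};
\node at (13,3.6) {to $q_C$};
\node at (-11.5,6.2) {to $q_D$};
\node[below] at (-11,0) {lower rail};
\node[above] at (-10,10) {upper rail};
\end{tikzpicture}
\caption{The central part of the machine. The masks cluster at $C$ and $D$. The mouth of the goal is at $Z$, and all other mouths cluster at $M$.}
\label{fig}
\end{figure}

The \emph{hall} is the union of the rectangle $R=[-4,4]\times[0,8]$ and the trapezoid with vertices $(\pm8,0)$ and $(\pm4,1)$. We mark the points
\[
C=(1,2),\qquad D=(-1,2),\qquad M=(4,7),\qquad Z=(4,5).
\]
The \emph{lower rail} is the segment from $(-50,0)$ to $(8,0)$, and the \emph{upper rail} is the segment from $(-38,10)$ to $(50,10)$, both thickened by $\eta$.

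Five rays, called \emph{sightlines}, leave from three \emph{ports} on the upper rail:
\begin{center}
\begin{tabular}{lll}
port & aimed at & entering $R$ at\\ \hline
$q_C=(37,10)$ & $C$ & $(4,8/3)$\\
$q_D=(-37,10)$ & $D$ and $M$ & $(-4,8/3)$ and $(-4,311/41)$\\
$q_0=(0,10)$ & $M$ and $Z$ & $(8/3,8)$ and $(8/5,8)$
\end{tabular}
\end{center}
The sightlines through $C$ and $D$ continue to $(-8,0)$ and $(8,0)$, respectively. The part of a sightline between its port and $R$, thickened by $\eps$, is a \emph{tube}. The union of the tubes of one port is a \emph{periscope}.

Number the rules $1,2,\dots$, so that those of each register are consecutive. The \emph{station} of rule $r$ is
\[
p_r=-3+r\eps^3\ \text{ for a pay rule},\qquad p_r=-1/5+r\eps^3\ \text{ for a check rule}.
\]
For a register $u$, let $a_u$ be its first station minus $\mu$, and let $b_u$ be its last station plus $\mu$.

Each register $u$ has a \emph{mouth}, which is a segment of length $\eps^6$ on the line $x=4$. The mouth of $z$ is centered at $Z$, and the others at the points $(4,7+i\eps^2)$, for $i=1,2,\dots$. The \emph{spike} of $u$ is the triangle to the right of the mouth whose base is the mouth, whose upper side is collinear with $(a_u,0)$, and whose lower side is collinear with $(b_u,0)$. By similar triangles, its \emph{tip} is at distance $\Theta(\eps^6/(b_u-a_u))$ from the mouth, which is between $\Omega(\eps^3/N)$ and $O(\eps^3)$. Its two long sides have slope $1$, $5/3$ or $25/21$, up to $o(1)$.

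The \emph{shaft} of $u$ is the segment of slope $1/2$ from the tip to the line $y=10$, thickened by $\eta$. The upper end of this segment is the port $q_u$. The spike and the shaft form the \emph{pocket} of $u$. Different pockets are $\Omega(\eps^2)$ apart and avoid the tubes, and their ports are at least $2\eps^2-O(\eps^3)$ apart.

Finally, for each rule $r$ and each operand $v$ of $r$, project the segment $[p_r-5\mu,p_r+5\mu]\times\{0\}$ onto the line $y=2$, toward the center of the mouth of $v$. Each connected component of the union of these projections is the top side of a \emph{mask}. This is a triangular hole pointing downward, whose other sides have slopes $\pm1/10$. The \emph{pay masks}, which come from pay rules, lie within $O(N\eps^2)=o(\eps)$ of $D$. The \emph{check masks} lie within $o(\eps)$ of $C$.

The machine is the union of the hall, the rails, the periscopes and the pockets, minus the interiors of the masks.

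\subsubsection*{Connections}
For $1\leq i\leq k$ and $-k\leq j\leq k$, the \emph{junction} $J_{i,j}$ is the point
\[
(-50,0)+(i-1)(100,10)+j(-10,100)
\]
thickened by $\eta$. We connect junctions by \emph{corridors}, which are the following paths thickened by $\eta$.
\begin{itemize}
\item From $J_{i,j}$ to $J_{i,j+1}$, go up by $50$, left by $10$, and up by $50$.
\item For $j\neq0$, from $J_{i,j}$ to $J_{i+1,j}$, go right by $50$, up by $10$, and right by $50$.
\end{itemize}
The machine joins $J_{1,0}$ to $J_{2,0}$ through its rails, and meets nothing else. The union of the machine and the corridors is our polygon $\E$.

The \emph{lane} $i$ consists of all the junctions $J_{i,j}$ with first index $i$, and the corridors between them. For $j\neq0$, the \emph{row} $j$ is defined likewise. The \emph{upper grid} $G^+$ consists of the junctions with $j>0$ and the corridors between them, and the \emph{lower grid} $G^-$ is the analogue for $j<0$.

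\begin{lemma}\label{frame}
Every point of $\E$ sees at most one junction, one lane and one row. A point that sees both lane $i$ and the machine sees $J_{i,0}$, and then $i\leq2$. A point that sees a grid sees only the junctions of that grid and the corridors incident to them.
\end{lemma}
\begin{proof}
Call \emph{arms} of a junction the axes of the straight corridor sections and rails that leave from it. A point that sees the junction lies within $O(\eta)$ of its arms. Arms of different junctions are at least $10$ apart, so no point sees two junctions. Now regard the machine as one more corridor. The set seen by a point is connected, so it lies in a single corridor, or in the union of one junction and its incident corridors. The remaining claims follow.
\end{proof}

\subsubsection*{Shadows}
Consider a viewpoint within $O(\eta)$ of $(p,0)$, where $|p|\leq8$. The lines from it to the masks have slope at least $2/9-o(1)>1/10$ in absolute value. Hence each mask hides a convex part of $R$, called its \emph{strip}, which extends from its top side to the boundary of $R$. Different strips have disjoint closures. As $p$ grows, their far ends move counterclockwise along the boundary of $R$. Up to $o(\eps)$, they take these positions:
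\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|cccccc}
$p$ & $-8$ & $-4$ & $-3$ & $-\frac15$ & $-\frac1{10}$ & $8$\\ \hline
check & $(4,\frac83)$ & $(4,\frac{16}5)$ & $(4,\frac72)$ & $M$ & $(4,\frac{82}{11})$ & $(-4,\frac{24}7)$\\
pay & $(4,\frac{24}7)$ & $(4,\frac{16}3)$ & $M$ & $(-\frac{17}5,8)$ & $(-\frac{37}{10},8)$ & $(-4,\frac83)$
\end{tabular}
\end{center}

If $|p|\leq4$, then $(p,0)$ sees the whole hall except the strips. Otherwise it also misses the \emph{corner shadow}, which is the part of $R$ above the line through $(p,0)$ and the nearer corner $(\pm4,1)$. For $-8\leq p<-4$, this line has height at least $9/4$ at $x=1$, so the check strips do not touch the corner shadow. Symmetrically, the pay strips do not touch it for $4<p\leq 8$.

\begin{lemma}\label{mouths}
Let $r=(u,S)$ be a rule.
\begin{enumerate}
\item[(a)] For each $v\in S$ there is a mask of the same kind as $r$ whose strip contains the mouth of $v$, for every viewpoint within $O(\eta)$ of a point $(p,0)$ with $|p-p_r|\leq4\mu$.
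\item[(b)] From $(p_r,0)$, only strips of the same kind as $r$ touch mouths. Each of them touches at most one mouth, which belongs to a register in $S$. The whole spike of $u$ is visible.
\end{enumerate}
\end{lemma}
\begin{proof}
The segment from $(p,0)$ to $(4,w)$ crosses the line $y=2$ at the abscissa $\varphi(p,w)=(1-2/w)p+8/w$. Moving one endpoint within a mouth, or the other by $O(\eta)$, changes this abscissa by $O(\eps^6)=o(\mu)$. Since $4\mu<5\mu$, part (a) follows.

The stations of one kind span $O(N\eps^3)=o(\eps^2)$, whereas passing to a different mouth near $M$ changes $\varphi$ by $\Omega(\eps^2)$. Thus each mask is built for a single operand $v$, and from $(p_r,0)$ a mask of the kind of $r$ can touch no mouth near $M$ other than that of $v$. Distinct stations are at least $8\mu$ apart, so it touches that mouth only if $v\in S$. The segment from $(p_r,0)$ to $M$ stays away from the masks of the other kind. The segment to $Z$ stays away from all masks, since $\varphi(-3,5)=-1/5$ and $\varphi(-1/5,5)=37/25$. Finally, $u\notin S$ and $a_u<p_r<b_u$, so the spike of $u$ is visible through its mouth.
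\end{proof}

\subsubsection*{Search strategy}
\begin{lemma}\label{clear}
Suppose that some play leaves all check registers clean. Then two pursuers $P$ and $Q$ can clear the machine while staying on the axes of the lower and upper rail, respectively.
\end{lemma}
\begin{proof}
Let $P=(p,0)$. Both rails are always lit, so the evader cannot enter or leave the machine. Every dark point of the machine lies in a strip, the corner shadow, a periscope or a pocket. Periscopes and pockets exchange contamination with other regions only through dark points of their openings into the hall.

From its port, $Q$ sees a whole periscope. From $q_0$ he also sees every mouth entirely, and from $q_D$ every mouth except that of $z$, because these mouths lie within $o(\eps)$ of a sightline. The schedule has four steps.
\begin{enumerate}
\item Bring $P$ to $p=-8$ and $Q$ to $q_C$. The check strips lie within $o(\eps)$ of the sightline through $C$ and have $y\geq 2$, so $Q$ lights them. Move $P$ to $p=-4$. The check strips stay clear, since they avoid the corner shadow and touch no opening except that of the lit periscope. Now no strip touches any opening. Let $Q$ clear the three periscopes by visiting their ports, and stop at $q_0$.

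\item \emph{Execute} the rules of the play in order. To execute $r=(u,S)$, move $P$ to $p_r$, and then move $Q$ to $q_u$ and back to $q_0$.

For $-4\leq p\leq-1/10$, the only openings that strips can touch are the mouths and the openings of the periscope of $q_0$. They are lit while $P$ moves. While $Q$ moves, no strip touches a periscope, and Lemma~\ref{mouths}(b) applies. The pocket of $u$ is entirely lit when $Q$ reaches $q_u$, and it stays clear. If $r$ is a pay rule, contamination can spread only among the pay strips and the pockets of $S$. If $r$ is a check rule and the pockets of $S$ are clear, it does not spread at all. By induction, the check strips, the periscopes and the pockets of the clean registers are clear after each rule. At the end, contamination is confined to the pay strips and the pockets of the pay registers.

\item \emph{Flush} the pay strips: move $P$ to $p=-1/10$, move $Q$ to $q_D$, move $P$ to $p=8$ and back to $-1/10$, and return $Q$ to $q_0$.

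At $p=-1/10$, no strip touches an opening. While $Q$ is at $q_D$, the mouths of the pay registers are lit. Meanwhile the pay strips avoid the corner shadow, and touch no opening except those of the lit periscope. So contamination does not spread. At $p=8$ the pay strips are lit by $Q$, as in Step~1. Afterwards, only pockets of pay registers can be contaminated.

\item For each pay register in turn, execute one of its rules and flush again. Before the execution all strips are clear, and during it each of them touches at most one dark mouth. Hence no pocket is recontaminated, and the pocket of that register is cleared.\qedhere
\end{enumerate}
\end{proof}

\subsubsection*{Hideouts}
We now take the evader's side. Call a time interval \emph{guarded} if, throughout it, one fixed pursuer $P$ sees lane~1, another fixed pursuer $Q$ sees lane~2, and no other pursuer sees the machine. Let $p$ be the number in $[-8,8]$ closest to the abscissa of $P$. It is a continuous function of time. We say that $Q$ is \emph{at} the port of a periscope if he is within distance $1$ of it, and at the port of a register if he is within distance $\eps^3$ of it. He is never at two ports at once.

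\begin{lemma}\label{see}
During a guarded interval, let $e$ be a point of the machine with $1\leq y\leq9$.
\begin{enumerate}
\item[(a)] If $P$ sees $e$, then so does some point within $O(\eta)$ of $(p,0)$.
\item[(b)] If $Q$ sees $e$, then $Q$ is at a port. If it is the port of a register, $e$ is within $O(\eta)$ of its shaft. If it is the port of a periscope, $e$ is within $O(\eps)$ of one of its sightlines, and $e$ can be in a pocket only within $O(\eps^6)$ of the mouth.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{frame}, $P$ sees $J_{1,0}$, so he is within $O(\eta)$ of its arms. If his abscissa is at least $-8$, he is himself the required point. Otherwise $p=-8$, and the segment $Pe$ crosses the line $x=-8$ inside the lower rail.

(b) Likewise, $Q$ is within $O(\eta)$ of the arms of $J_{2,0}$. To descend to height $9$, the segment $Qe$ must follow a tube or a shaft for a length $\Omega(1)$. It therefore stays within $O(\eps)$ of the line of that tube, or within $O(\eta)$ of the line of that shaft, and $Q$ is at its port. A segment coming down a shaft has slope $1/2+o(1)$, unlike the spike, so it ends within $O(\eta)$ of the shaft. A segment that reaches a mouth from a tube has slope at most $-3/41+o(1)$, so it ends within $O(\eps^6)$ of that mouth.
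\end{proof}

We give each mask and each register a \emph{hideout}, which is a point depending continuously on $p$. If the top side of a mask has midpoint $(\xi,2)$, its hideout is
\[
\bigl((5\xi-p)/4,\ 5/2\bigr),
\]
which lies on the line through $(p,0)$ and $(\xi,2)$. The hideout of a register $u$ is
\begin{itemize}
\item the midpoint of the upper side of its spike, for $p\leq a_u-2\mu$;
\item the midpoint of the axis of its shaft, for $a_u-\mu\leq p\leq b_u+\mu$;
\item the midpoint of the lower side of its spike, for $p\geq b_u+2\mu$.
\end{itemize}
In each of the two remaining ranges, it travels between these positions along the relevant side and the axis, through the tip.

Within a guarded interval, we define the following pairwise disjoint closed sets of times.
\begin{itemize}
\item $T_C$: $Q$ is at $q_C$ and $p\leq-15/2$. The check masks are then \emph{exposed}.
\item $T_D$: $Q$ is at $q_D$ and $p\geq15/2$. The pay masks are then exposed.
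\item $T_u$, for each register $u$: $Q$ is at $q_u$ and $a_u-2\mu\leq p\leq b_u+2\mu$. The register $u$ is then exposed.
\end{itemize}

\begin{lemma}\label{hide}
During a guarded interval, the following hold.
\begin{enumerate}
\item[(a)] The hideout of a mask or register that is not exposed is dark.
\item[(b)] At each time in $T_C$, dark paths connect the hideouts of all the registers and all the pay masks.
\item[(c)] At each time in $T_D$, dark paths connect the hideouts of $z$ and all the check masks.
\item[(d)] At each time in $T_u$, there is a rule $(u,S)$ such that the hideout of each $v\in S$ is connected by a dark path to the hideout of a mask of the same kind as $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
All the points considered have $1\leq y\leq9$. By Lemma~\ref{see}(a), it suffices to treat $P$ as an arbitrary viewpoint within $O(\eta)$ of $(p,0)$.

(a) A mask has width $\Omega(\eps^3)$, so it hides its hideout from $P$. Inside $R$, the sightlines meet the line $y=5/2$ only at $x=13/4$, from $q_C$, and at $x=-13/4$, from $q_D$. The hideout of a check mask has abscissa $(5-p)/4+o(1)$. This is always at least $-3/4-o(1)$, and it is at most $25/8+o(1)$ if $p>-15/2$. By Lemma~\ref{see}(b), $Q$ can see it only during $T_C$. Pay masks are symmetric.

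Now let $u$ be a register. $P$ can look into its pocket only through the mouth. He never sees the midpoint of the shaft, since the spike and the shaft have different slopes. Suppose that $p\leq a_u-\mu$; the case $p\geq b_u+\mu$ is analogous. Then $P$ is strictly above the line of the upper side of the spike, while the mouth is on or below that line. So $P$ sees no point of that side beyond the mouth.

He does not see the shaft either. A line of sight to it would pass through a point of the mouth and within $O(\eta)$ of the tip. It would make an angle $O(\eta N/\eps^3)=o(\mu)$ with the line through that point and the tip, which meets $y=0$ in $[a_u,b_u]$. This contradicts $p\leq a_u-\mu$. Hence $P$ never sees the hideout of $u$.

That hideout is always at distance $\Omega(\eps^3/N)$ from the mouth and from the shafts of the other registers. For $p\notin[a_u-2\mu,b_u+2\mu]$, it is also at distance $\Omega(\eps^3/N)$ from its own shaft. By Lemma~\ref{see}(b), $Q$ can see it only during $T_u$.

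(b) The hideouts of the pay masks are within $o(1)$ of $[5/8,3/4]\times\{5/2\}$. These points and all the mouths lie above the line $y=(2x+15)/7$ by a constant margin. So do the segments between them. Since $p\leq-15/2$, these segments are in the corner shadow, and they stay away from the sightline of $q_C$, which in $R$ lies below that line. Thus they are dark. As $P$ sees no mouth, the pockets are dark below height $9$ as well.

(c) The hideouts of the check masks are within $o(1)$ of $[-3/4,-5/8]\times\{5/2\}$. The segments from them to $Z$ lie above the line $y=(15-2x)/7$ by a constant margin, and have $y\leq5$. So they are in the corner shadow and away from both sightlines of $q_D$. The pocket of $z$ is dark below height $9$, as in (b).

(d) Consecutive stations of $u$ are $8\mu$ apart, so $|p-p_r|\leq4\mu$ for some rule $r=(u,S)$. For $v\in S$, take the mask given by Lemma~\ref{mouths}(a). Its strip is convex, and contains both its hideout and the mouth of $v$. Therefore $P$ sees neither the segment from this hideout to the center of that mouth, nor the pocket of $v$ below height $9$. Since $Q$ is at $q_u$, he does not see them either.
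\end{proof}

\begin{lemma}\label{escape}
Let a schedule have length $L\leq\infty$. On every guarded interval there is an escape that starts and ends at hideouts, unless the game has a winning play of length at most $1+L/\eps^2$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{time}(b) to the sets $T_C$, $T_D$ and $T_u$. The evader follows the hideout of some mask or register, and changes his choice only at the first instant of a block, by a run given by Lemma~\ref{hide}. By Lemma~\ref{hide}(a), he only has to avoid exposed masks and registers.

Call the blocks of $T_C$ and $T_D$ \emph{resets}. The \emph{safe set} of a $T_C$-block consists of the registers and the pay masks. That of a $T_D$-block consists of $z$ and the check masks. At the first instant of a reset the evader can move freely within its safe set, and no member of that set is exposed during the reset. Masks are exposed only during resets. Hence he can follow a single mask before the first reset, after the last one, between consecutive resets of the same type, or throughout if there is no reset. It remains to connect the safe sets of two consecutive resets of different types.

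Suppose that the $T_C$-block comes first. For each block between the two resets, take the rule given by Lemma~\ref{hide}(d) at its first instant, obtaining $r_1,\dots,r_m$. Between consecutive blocks $Q$ changes port, so $m\leq1+L/\eps^2$.

We claim that, if $r_1,\dots,r_j$ is a play, then after the $j$-th block the evader can be at any register $v$ that this play leaves dirty. For $j=0$, this holds because $v$ is in the first safe set. Let $j>0$ and $r_j=(u,S)$, so that $v\neq u$. If $v$ was dirty before $r_j$, the evader reaches it by induction and stays there. Otherwise $r_j$ is a pay rule and $v\in S$. Then he follows, from the reset onward, the pay mask that Lemma~\ref{hide}(d) connects to $v$, and runs to $v$ at the $j$-th block. This proves the claim.

If $r_1,\dots,r_m$ is not a play, its first forbidden step is a check rule with a dirty operand $v$. By the claim, the evader can be at $v$ when that block begins. He runs to a check mask and follows it until the reset. If the sequence is a play that leaves $z$ dirty, he can end at $z$. In both cases he reaches the second safe set. In the only remaining case, the sequence is a winning play.

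If the $T_D$-block comes first, list the intermediate blocks in reverse order, argue in the same way, and read the resulting itinerary backward. This is valid because dark paths can be run in both directions, and neither end of a run is exposed during its block.
\end{proof}

\subsubsection*{Reduction}
\begin{theorem}\label{hard}
For every fixed $k\geq2$, $k$-\VPE\ is \PSPACE-complete, even if the numerators and denominators of all coordinates are polynomially bounded. Consequently, \VPE\ is \PSPACE-complete.
\end{theorem}
\begin{proof}
Membership is Theorem~\ref{member}. Given a flip system, build its register game and the polygon $\E$. Each vertex is obtained by a constant number of arithmetic operations on polynomially bounded integers. So the coordinates are as claimed, and the construction takes polynomial time. We show that $k$ pursuers can search $\E$ if and only if the flip system is solvable.

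\paragraph{Positive instances.}
Suppose that the flip system is solvable. Place pursuer $i$ at the center of $J_{i,-k}$, and proceed upward. Assume that the pursuers occupy the junctions $J_{i,j}$ of level $j$, and that all lower levels and the lane corridors below these junctions are clear.

If $j\neq0$, clear the corridors of row $j$ one by one. The two pursuers at the ends of a corridor advance to its two bends, from where they see all of it, and then step back. Their junctions stay lit meanwhile. If $j=0$, pursuers 1 and 2 clear the machine by Proposition~\ref{game} and Lemma~\ref{clear}, and then return along their rails. Again their junctions stay lit, being parts of the rails.

Next, each pursuer walks along the axis of his lane to the next junction. He always lights a full cross-section of the lane, so nothing behind him is recontaminated. After row $k$, all of $\E$ is clear.

\paragraph{Negative instances.}
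Consider a schedule of length $L\leq\infty$, and suppose that there is no winning play of length at most $1+L/\eps^2$. By Proposition~\ref{game}, this is the case if the flip system is unsolvable. We construct an escape.

Let $T^+$ be the set of times at which all $k$ pursuers see $G^+$, and define $T^-$ likewise. These sets are closed, and they are disjoint by Lemma~\ref{frame}. A \emph{cross} of a grid is the union of one of its rows and the part of one lane that lies in the grid. Any two crosses of a grid intersect. At a time outside $T^+$, at most $k-1$ pursuers see $G^+$, and each of them sees at most one of its $k$ rows and at most one lane. So some cross of $G^+$ is dark. By Lemma~\ref{hop}, the evader can stay in $G^+$ on any closed interval disjoint from $T^+$, starting and ending in any dark crosses. The same holds for $G^-$.

Apply Lemma~\ref{time}(b) to $T^+$ and $T^-$. The evader stays in $G^+$ during the blocks of $T^-$, and in $G^-$ during those of $T^+$. He extends these choices to the time before the first block and after the last one. If there is no block, he stays in $G^+$. It remains to take him from one grid to the other between consecutive blocks. Let one block end at $t_1\in T^-$ and the next begin at $t_2\in T^+$. The opposite case is handled in the same way.

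Suppose that some lane is dark at a time $t\in[t_1,t_2]$. By openness we may assume $t_1<t<t_2$. This lane meets every cross of both grids. The evader stays in $G^+$ until $t$, runs along the lane, and stays in $G^-$ until $t_2$.

Otherwise, all $k$ lanes are seen at every time in $[t_1,t_2]$, so each pursuer sees exactly one of them. The times at which he sees a given lane form a closed set. Since the interval is connected, he always sees the same lane. By Lemma~\ref{frame} the interval is guarded, and Lemma~\ref{escape} gives an escape between two points of the machine. At time $t_1$ every pursuer sees $G^-$, so $G^+$, the machine and the part of lane~1 between them are dark. The evader runs from $G^+$ to the start of that escape and follows it. At time $t_2$, for the same reason, he can run from its end to $G^-$.

Thus the schedule is not a search schedule.
\end{proof}

\subsubsection*{Optimization problems}
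\begin{corollary}
It is \PSPACE-hard to approximate the minimum number of pursuers that can search a polygon within any factor smaller than $3/2$.
\end{corollary}
\begin{proof}
Such an approximation tells whether this number is at most $2$ or at least $3$.
\end{proof}

The next consequence does not depend on any complexity assumption.

\begin{corollary}\label{long}
For infinitely many $n$, there is an $n$-vertex polygon of diameter $\Theta(1)$ that two pursuers can search, but only by schedules of length $2^{\Omega(\sqrt n)}$.
\end{corollary}
\begin{proof}
Consider the flip system of the Chinese rings puzzle, with $m$ variables that are initially false. The first variable may always flip. Variable $i>1$ may flip when variable $i-1$ is true and all earlier ones are false. The moves follow the reflected Gray code, so making the last variable true takes $2^{m-1}$ moves.

The corresponding game has $O(m)$ rules and $O(m^2)$ operands in total. For $k=2$, the polygon $\E$ is searchable, has diameter $\Theta(1)$, and has $n=O(m^2)$ vertices. By the second half of the proof of Theorem~\ref{hard} and by Proposition~\ref{game}, the length $L$ of any search schedule satisfies $1+L/\eps^2\geq2^{m-1}$. Hence $L=\Omega(2^m/m^4)$.
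\end{proof}

\section{Concluding remarks}\label{conclusions}
\subsubsection*{Summary}
We showed that \textsc{Visibility-Based Pursuit-Evasion} is \PSPACE-complete, and that hardness starts at two pursuers. Together with the known algorithm for one pursuer~\cite{plc}, this classifies the problem for every fixed team size. We also obtained hardness of approximation for the number of pursuers, and a superpolynomial lower bound on the length of search schedules.

\subsubsection*{Further work}
Our polygons have many holes, and the masks are essential to the reduction. The complexity of \VPE\ in simple polygons, or with a bounded number of holes, remains open even for two pursuers. We also do not know whether the reduction can be carried out with orthogonal polygons.

It would be interesting to find the best approximation ratio achievable in polynomial time, and to determine whether the exponent $\sqrt n$ in Corollary~\ref{long} can be raised to $n$.

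\end{document}
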